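\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=2pt,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil#1\right\rceil}
\newcommand{\tbf}[1]{\textbf{#1}}

\title{Degree sequences and Hamiltonian cycles\\ in $k$-partite graphs and digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeBiasio, Krueger, Pritikin, and Thompson found an asymptotically tight minimum degree condition for Hamiltonicity in $k$-partite graphs. We allow a separate lower bound on the degree of every vertex. For all $k$ and all part sizes, we determine which such bounds force a Hamiltonian cycle, up to an additive error of $O(\log^9 n)$ in the size of the obstruction. We also prove Nash-Williams' 1975 conjecture on degree sequences of digraphs up to an error of $O(\log^9 n)$, where the smallest published error was $O(n^{26/27})$. Both results come from a general theorem: a digraph is Hamiltonian if it satisfies a robust form of Hall's condition with a polylogarithmic surplus. A logarithmic surplus is necessary.
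\end{abstract}

\section{Introduction}

Digraphs have no loops, their paths and cycles are directed, and a graph is viewed as a symmetric digraph when convenient. In a graph, $N(v)$ is the neighborhood of $v$, $d(v)$ is its degree, and $d(v,S)$ is the number of its neighbors in $S$. All logarithms written $\log$ have base $2$.

Dirac's theorem \cite{D} says that minimum degree $n/2$ forces a Hamiltonian cycle in a graph on $n\geq3$ vertices. Chv\'atal \cite{C} found the best possible extension to degree sequences $d_1\leq\dots\leq d_n$: it suffices that $d_i\geq i+1$ or $d_{n-i}\geq n-i$ for all $i<n/2$. For balanced bipartite graphs, the corresponding results are due to Moon and Moser \cite{MM} and to Chv\'atal \cite{C}. The minimum degree threshold for balanced $k$-partite graphs was found within a constant by Chen, Faudree, Gould, Jacobson, and Lesniak \cite{CFGJL}, and exactly by DeBiasio and Spanier \cite{DS}. For unbalanced graphs the following is known.

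\begin{theorem}[DeBiasio, Krueger, Pritikin, Thompson \cite{DKPT}]\label{dkpt}
There is an explicit function $\Phi$ of the part sizes with the following property. Let $k\geq2$ and $\gamma>0$, let $n$ be large, and let $G$ be a $k$-partite graph on $n$ vertices with parts $V_1,\dots,V_k$ of size at most $n/2$. If $d(v)\geq\Phi+\gamma n-|V_i|$ for all $i$ and all $v\in V_i$, then $G$ has a Hamiltonian cycle. This is false with $-1$ in place of $\gamma n$.
\end{theorem}

The authors of \cite{DKPT} also asked about degree conditions of a different form, in which the bound on $V_i$ is proportional to $n-|V_i|$. We consider all forms at once. That is, we look for a $k$-partite version of Chv\'atal's theorem.

Let $K$ be the complete $k$-partite graph on $V=V_1\sqcup\dots\sqcup V_k$, where $|V|=n$. A \tbf{demand} is a function $\varphi:V\to\mathbb Z$ with $0\leq\varphi(v)\leq d_K(v)$ for all $v$. A spanning subgraph $G\subseteq K$ \tbf{meets} $\varphi$ if $d_G(v)\geq\varphi(v)$ for all $v$. For $S,T\subseteq V$, not necessarily disjoint, let $K-(S,T)$ be obtained by deleting every edge $uv$ with $u\in S$ and $v\in T$. The pair $(S,T)$ is \tbf{removable} if at least one edge is deleted and $K-(S,T)$ meets $\varphi$. Set
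\[
\beta(\varphi)=\max\{|S|+|T|:(S,T)\text{ is removable}\},
\]
with $\beta(\varphi)=0$ if no pair is removable. Our first result says that this one parameter governs Hamiltonicity.

\begin{theorem}\label{partite}
There is an absolute constant $C$ such that the following holds for all $n\geq3$, all $k\geq2$, and all parts $V_1,\dots,V_k$ of size at most $n/2$. If
\[
\beta(\varphi)\leq n-C\log^9n,
\]
then every graph $G\subseteq K$ meeting $\varphi$ has a Hamiltonian cycle.
\end{theorem}

The case $t=0$ of the next proposition shows that the bound is tight up to the error term.

\begin{proposition}\label{tight}
Let $t\geq0$ be an integer. If $\beta(\varphi)>n-t$, then there are a graph $F\subseteq K$ meeting $\varphi$ and a set $X$ of at most $t$ vertices such that $F-X$ is disconnected or has no perfect fractional matching. In particular, $F-X$ has no Hamiltonian cycle.
\end{proposition}

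Thus any degree condition which forces connectivity and a perfect fractional matching, even after polylogarithmically many vertices are deleted, also forces a Hamiltonian cycle.

The method applies equally to digraphs. Let $d_1^+\leq\dots\leq d_n^+$ and $d_1^-\leq\dots\leq d_n^-$ be the outdegree and indegree sequences. Nash-Williams \cite{NW} conjectured that a strongly connected digraph is Hamiltonian if, for all $i<n/2$, we have $d_i^+\geq i+1$ or $d^-_{n-i}\geq n-i$, and the same with the signs exchanged. K\"uhn, Osthus, and Treglown \cite{KOT} proved this with an error of $o(n)$ in the degrees and indices, and Lo and Patel \cite{LP} reduced the error to $O(n^{26/27})$. Christofides, Keevash, K\"uhn, and Osthus \cite{CKKO} kept the error $o(n)$, but showed that the bounds on $d_i^\pm$ need never exceed $n/2$. We strengthen all three results.

\begin{theorem}\label{directed}
There is an absolute constant $C$ such that the following holds for all large $n$, with $L=\ceiling{C\log^9n}$. If $G$ is a digraph on $n$ vertices such that for all $1\leq i<n/2$,
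\begin{itemize}
\item $d_i^+\geq\min\{i+L,\,n/2\}$ or $d^-_{n-i-L}\geq n-i$, and
\item $d_i^-\geq\min\{i+L,\,n/2\}$ or $d^+_{n-i-L}\geq n-i$,
\end{itemize}
then $G$ has a Hamiltonian cycle.
\end{theorem}

The proofs in \cite{DKPT,KOT,LP} use robust expansion, which degree conditions with so small an error do not provide. We replace it by a weaker property. For vertex sets $S,T$ of a digraph, let $\Delta(S,T)$ be the largest number of edges from $S$ to $T$ which have a common tail or a common head. A digraph on $n$ vertices is an \tbf{$(a,s)$-star expander} if
\[
|S|+|T|\leq n-s+a\,\Delta(S,T)\quad\text{for all nonempty }S,T.
\]
For pairs with $\Delta(S,T)=0$, this is Hall's condition with surplus $s$.

\begin{theorem}\label{star}
There is an absolute constant $C_0$ such that if $n\geq3$, $a\geq2$, and $s\geq a^{C_0}\log^9n$, then every $(a,s)$-star expander on $n$ vertices has a Hamiltonian cycle.
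\end{theorem}

For fixed $a\geq4$, this is best possible up to the exponent of the logarithm.

\begin{proposition}\label{logtight}
For infinitely many $n$, there is a graph on $n$ vertices which is a $(4,\log n-7)$-star expander and has no Hamiltonian cycle.
\end{proposition}

Section \ref{sec:examples} contains the examples for Propositions \ref{tight} and \ref{logtight}. We prove Theorem \ref{star} in Section \ref{sec:star} and deduce Theorems \ref{partite} and \ref{directed} in Section \ref{sec:degrees}.

\subsection{Open problems and further observations}

Our results are not exact, and they leave two natural questions.

\begin{problem}
For fixed $a$, does $s=O(\log n)$ suffice in Theorem \ref{star}?
\end{problem}

\begin{problem}
Can the error terms in Theorems \ref{partite} and \ref{directed} be replaced by constants?
\end{problem}

When $k=n$, the condition $\beta(\varphi)<n$ is enough. Indeed, if the sorted demands violate Chv\'atal's condition at $i$, then the first $i$ vertices and the first $n-i$ vertices form a removable pair. For general $k$, we do not decide the range $n-C\log^9n<\beta(\varphi)\leq n$. This range can occur in Theorem \ref{dkpt}, when several parts together have very nearly $n/2$ vertices, so Theorem \ref{partite} does not formally contain that theorem.

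Recall that a digraph is a \tbf{robust $(\nu,\tau)$-outexpander} if, whenever $\tau n\leq|S|\leq(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ inneighbors in $S$. By the following observation, Theorem \ref{star} contains the theorem of \cite{KOT} that large robust outexpanders of linear minimum semidegree are Hamiltonian.

\begin{observation}
Let $0<\nu\leq\tau$. A robust $(\nu,\tau)$-outexpander with all indegrees and outdegrees at least $3\tau n$ is a $(2/\nu,\nu n)$-star expander.
\end{observation}

\begin{proof}
It suffices to show that $\Delta(S,T)\geq\nu n$ for nonempty $S,T$ with $|S|+|T|>n-\nu n$. If $\tau n\leq|S|\leq(1-\tau)n$, this follows from the definition. Otherwise one of the two sets misses at most $2\tau n$ vertices, and it follows from the degree of any vertex in the other set.
\end{proof}

\section{Tightness examples}\label{sec:examples}

\begin{proof}[Proof of Proposition \ref{tight}]
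If $t>n$, take $F=K$ and delete all but one vertex. Otherwise there is a removable pair with $|S|+|T|>n-t$. Let $F=K-(S,T)$, $I=S\cap T$, and $Y=V\setminus(S\cup T)$. Then $|Y|<|I|+t$. If $I=\emptyset$, then $F-Y$ is disconnected. If not, take $X\subseteq Y$ of size $\min\{t,|Y|\}$. In $F-X$ we have $N(I)\subseteq Y\setminus X$ and $|Y\setminus X|<|I|$, so there is no perfect fractional matching.
\end{proof}

\begin{proof}[Proof of Proposition \ref{logtight}]
Take disjoint cliques of orders $2,4,\dots,2^{x+1}$, and add a set $X$ of $x\geq1$ vertices adjacent to all other vertices. Deleting $X$ leaves $x+1$ components, so the graph is not Hamiltonian. Since $n\leq2^{x+3}$, it suffices to show that $|S|+|T|\leq n-x+4\Delta+4$ for nonempty $S,T$, where $\Delta=\Delta(S,T)$.

All degrees are at least $x$, so $|S|,|T|\leq n-x+\Delta$. If one of the sets meets $X$, then the other has size at most $\Delta+1$ and we are done. Suppose neither does. A clique $Q$ with $|S\cap Q|+|T\cap Q|>|Q|$ meets both sets, so both intersections have size at most $\Delta+1$ and $|Q|<2\Delta+2$. Such cliques have fewer than $4\Delta+4$ vertices in total, and the bound follows.
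\end{proof}

\section{Star expansion and Hamiltonian cycles}\label{sec:star}

We use the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS}. There are two difficulties. First, the absorber must have fewer than $s$ vertices, so the rest of the digraph must be covered by only polylogarithmically many paths. We achieve this by repeatedly doubling the length of the shortest cycle in a cover by paths and cycles. Second, short connecting paths need not exist. For example, the digraph on $\{1,\dots,n\}$ with an edge $ij$ whenever $j\leq i+s$ and $j\neq i$ has diameter about $n/s$. We therefore connect the pieces only in an undirected sense and finish with an Euler circuit.

Several ingredients come from earlier work. Lemma \ref{containers} is an instance of the Kleitman--Winston algorithm \cite{KW}, and Lemma \ref{hubs} uses dependent random choice (see \cite{FS}). The idea of absorbing along paths whose edges alternate in direction is from Lo and Patel \cite{LP}. Lemma \ref{sample} transfers a Hall-type condition to a random sample; for robust outexpanders, a result of this kind was proved by DeBiasio \cite{De}.

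Fix $G$ as in Theorem \ref{star}, with vertex set $V$. Taking one of $S,T$ to be a single vertex and the other to be $V$ shows that all indegrees and outdegrees exceed $s/a$. Replacing $s$ by $\floor{s/a}$, we may assume that
\begin{equation}\label{mindeg}
\text{$s$ is an integer, $s\geq a^{C_0-2}\log^9n$, and all indegrees and outdegrees exceed $s$.}
\end{equation}
In this section, $O(\cdot)$ hides a factor of at most $a^c$, where $c$ is an absolute constant which does not depend on $C_0$. Set
\[
\Lambda=10^4a^2,\qquad\rho=\frac1{16a\Lambda},\qquad\theta=\frac{\rho^2}2,\qquad\eta=\frac{\theta^7}{10^4\Lambda}.
\]
We choose $C_0$ so large that each quantity below which is $O(\log^9n)$ is at most $\eta s/100$.

\subsection{Containers and junctions}

Give each vertex $v$ two \tbf{ports}: an \tbf{exit} $v^+$ and an \tbf{entrance} $v^-$. Let $B$ be the bipartite graph whose two \tbf{sides} are the exits and the entrances, with an edge $u^+v^-$ for each edge $uv$ of $G$. Degrees and neighborhoods of ports refer to $B$. A set of ports is \tbf{balanced} if it has equally many ports on each side. Writing $\Delta(X)$ for the maximum degree of $B[X]$, star expansion says that
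\begin{equation}\label{exp}
|X|\leq n-s+a\Delta(X)\quad\text{for every set $X$ of ports meeting both sides.}
\end{equation}

\begin{fact}\label{low}
For every $d>0$, each side has at most $4ad$ ports of degree at most $d$. Consequently, the sum of $1/d(x)$ over all ports $x$ is at most $16a\log n$.
\end{fact}

\begin{proof}
Let $S\neq\emptyset$ be the set of such ports on one side. On the other side, the set $T$ of ports with at most $2d$ neighbors in $S$ has size at least $n-|S|/2$. Applying \eqref{exp} to $S\cup T$ gives $|S|/2\leq2ad$. Thus the $i$th smallest degree on each side is at least $i/(4a)$, and the second statement follows by summing.
\end{proof}

\begin{lemma}\label{containers}
Let $f=2a\log n$. There is a family of at most $\exp(4a\log^2n)$ sets of ports, called \tbf{containers}, such that
\begin{enumerate}[label=(\roman*)]
\item every container lies on one side or has size at most $n-s$, and
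\item for every set $X$ of ports, some container includes all but at most $f\Delta(X)$ ports of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an order on the ports. Given $X$, start with $U$ equal to the set of all ports. While $U$ meets both sides and $|U|>n-s$, let $x$ be the first port of maximum degree in $B[U]$. If $x\notin X$, delete $x$ from $U$. If $x\in X$, record $x$ and delete its neighbors from $U$. The final set $U$ is the container.

By \eqref{exp}, each record multiplies the integer $|U|-n+s$ by at most $1-1/a$. This integer is initially at most $2n$, so there are at most $a\ln(2n)+1\leq f$ records. Each record deletes at most $\Delta(X)$ ports of $X$. The set of recorded ports determines the whole process, so there are at most $(2n+1)^f\leq\exp(4a\log^2n)$ containers.
\end{proof}

A \tbf{junction} is a nonempty balanced set $J$ of ports with the following property: for every pairing $\pi$ of its exits with its entrances, $B[J]$ has a perfect matching $M$ such that $\pi\cup M$ is connected. The pairs of $\pi$ need not be edges. In particular, every edge of $B$ is a junction. Given a family of disjoint junctions, draw an arc from $J$ to $J'$ for each vertex $v$ with $v^-\in J$ and $v^+\in J'$, allowing $J=J'$. The family is \tbf{connected} if these arcs connect it when their directions are ignored.

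\begin{lemma}\label{euler}
If the ports can be partitioned into a connected family of junctions, then $G$ has a Hamiltonian cycle.
\end{lemma}

\begin{proof}
Since junctions are balanced, the arcs have an Euler circuit. This gives a cyclic order $v_1^-v_1^+v_2^-v_2^+\cdots v_n^-v_n^+$ in which each link $v_i^+v_{i+1}^-$ lies inside a junction. Take the junctions $J$ one at a time. Deleting the links inside $J$ leaves paths which pair the exits of $J$ with its entrances. By definition, a perfect matching of $B[J]$ joins these paths into one cycle again. At the end, every link is an edge of $B$.
\end{proof}

\begin{lemma}\label{gadget}
Let $\{x_1,\dots,x_m\}$, $Y_1,\dots,Y_m$, $R_0,\dots,R_m$ be disjoint sets of ports, with all the $x_i$ on one side. Suppose that $|R_0|=|R_m|=1$, that $|R_i|=2$ for $0<i<m$, and that each $Y_i$ consists of three common neighbors of $\{x_i\}\cup R_{i-1}\cup R_i$. Then these $6m$ ports form a junction.
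\end{lemma}

\begin{proof}
Given $\pi$, we build $M$ one edge at a time, keeping $\pi\cup M$ a union of disjoint paths. An unmatched port with two unmatched neighbors can always be matched, since only the other end of its own path is forbidden. First match each $x_i$ into $Y_i$. Then, for $i=1,\dots,m$, match the remaining port of $R_{i-1}$ into $Y_i$ and, if $i<m$, match the last port of $Y_i$ into $R_i$. Two adjacent ports remain, one in $Y_m$ and one in $R_m$. So $\pi\cup M$ is a single path, and we close it.
\end{proof}

\subsection{Hubs}

Call a set $U$ of ports on one side \tbf{expanding} if $|Y|\geq\Lambda|S|$ whenever $S\subseteq U$ and $Y$ contains at least half of the neighbors of each port in $S$. A \tbf{hub} is a set $H$ of ports on one side, equipped with a set $Y_H$ of ports on the other side, such that
\begin{enumerate}[label=(H\arabic*)]
\item\label{h1} $\sum_{x\in H}1/d(x)\geq\eta$, and hence $|H|>\eta s$;
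\item\label{h2} $|Y_H|\geq s/2$, and $d(x,Y_H)\geq\eta|Y_H|$ for all $x\in H$;
\item\label{h3} for every set $X$ of at most $\eta s$ ports and every nonempty $Q\subseteq H\cap X$, there is a junction $J$ with $J\cap X=Q$ and $|J|=6|Q|$.
\end{enumerate}

\begin{lemma}\label{hubs}
Each side can be partitioned into an expanding set, possibly empty, and $O(\log n)$ hubs. There is at least one hub on each side.
\end{lemma}

\begin{proof}
We show that every set which is not expanding contains a hub. We can then remove hubs greedily, and Fact \ref{low} and \ref{h1} bound their number. A whole side is not expanding, so at least one hub is removed.

Suppose that $|Y|<\Lambda|S|$ and $d(x,Y)\geq d(x)/2$ for all $x\in S$. Then $|Y|\geq s/2$, and $d(x)<2\Lambda|S|$ for all $x\in S$. Let $S'$ consist of the ports of $S$ with degree greater than $|S|/(8a)$. By Fact \ref{low}, $|S'|\geq|S|/2\geq s/(4\Lambda)$. Also $d(x,Y)\geq\rho|Y|$ for all $x\in S'$.

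Choose $z\in S'$ uniformly at random, and set
\[
Y'=N(z)\cap Y,\qquad H=\{x\in S':d(x,Y')\geq\theta|Y|\}.
\]
By convexity, the average of $d(x,Y')$ over $x,z\in S'$ is at least $\rho^2|Y|=2\theta|Y|$. So $\mathbb E|H|\geq\theta|S'|$, and $|H|\geq\theta|S'|/2$ with probability at least $\theta/2$. Call an ordered $6$-tuple from $Y$, with repetitions allowed, \tbf{bad} if its entries have fewer than $5\eta s$ common neighbors. A bad tuple lies in $Y'$ with probability at most $5\eta s/|S'|\leq20\Lambda\eta$. By Markov's inequality, the probability that $Y'$ contains more than $\theta^6|Y|^6/100$ bad tuples is at most $\theta/5$. Fix $z$ for which this does not happen and $|H|\geq\theta|S'|/2$. Then $\sum_{x\in H}1/d(x)\geq\theta/(8\Lambda)$, so \ref{h1} and \ref{h2} hold with $Y_H=Y$.

For \ref{h3}, call an ordered triple from $Y'$ \tbf{typical} if it forms a bad tuple with at most $\theta^3|Y|^3/10$ triples from $Y'$. At most $\theta^3|Y|^3/10$ triples are not typical. Since $|Y'|\geq\theta|Y|$, a typical triple extends to a tuple which is not bad, and so has at least $5\eta s$ common neighbors.

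Let $Q=\{x_1,\dots,x_m\}$. For $i=1,\dots,m$, choose a typical triple $Y_i$ from $N(x_i)\cap Y'$ which has distinct entries, avoids $X$ and the earlier triples, and does not form a bad tuple with $Y_{i-1}$ if $i>1$. There are at least $\theta^3|Y|^3$ candidates, and the number excluded is at most
\[
\theta^3|Y|^3/5+(3+12\eta s)|Y|^2\leq(\theta^3/5+30\eta)|Y|^3<\theta^3|Y|^3.
\]
Since $|X|+2m<5\eta s$, we can now choose $R_0,\dots,R_m$ greedily outside $X$ and apply Lemma \ref{gadget}.
\end{proof}

Fix these partitions, and call a port \tbf{anchored} if it belongs to a hub.

\subsection{Covering by few paths}

We identify a matching $F$ of $B$ with the corresponding spanning subgraph of $G$, whose components are paths and cycles.

\begin{proposition}\label{cover}
There is an integer $p$ with $\log n\leq p=O(\log^4n)$ such that the following holds. For every balanced set $Z$ of at most $s/8$ ports, $B-Z$ has a matching which forms no cycle in $G$ and leaves at most $2p$ ports of $B-Z$ uncovered, all of them anchored.
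\end{proposition}

For the next three lemmas, fix $Z$ and an integer $\ell\geq1$. All matchings are in $B-Z$, and an uncovered port of $B-Z$ is called \tbf{loose}. A cycle is \tbf{short} if it has fewer than $2\ell$ vertices. A port is \tbf{heavy} if its degree is at least $128a\ell$, and a vertex is \tbf{light} if at least one of its ports is not heavy. By Fact \ref{low}, there are at most $1024a^2\ell$ light vertices.

The first lemma is the main step. It removes a constant proportion of the short cycles at a polylogarithmic cost, however many there are.

\begin{lemma}\label{sample}
There is $m=O(\log^2n)$, independent of $Z$ and $\ell$, such that the following holds. Let $F$ be a matching with $|F|\geq n-s$ in which every cycle has at least $\ell$ vertices and $q\geq m$ cycles are short. Then there is a matching $F'$ with $|F'|\geq|F|-m$ such that all newly loose ports are heavy, every short cycle of $F'$ is a cycle of $F$, and $F'$ has at most $(1-10^{-5})q$ short cycles.
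\end{lemma}

\begin{proof}
Set $t=5a\log^2n$, $r=256a^2+t$, and $m=2000(t+r+f)$. We select a well-spaced random set of edges of $F$ and then rematch their ports.

Split each component of $F$ into \tbf{blocks} of between $\ell$ and $2\ell-1$ consecutive edges, except that a nontrivial path with fewer than $\ell$ edges forms one block. Every short cycle is a single block. Distances between blocks are measured along their component, with consecutive blocks at distance $1$. Independently, each block selects at most one of its edges, each edge having probability $1/(16\ell)$. Let $W_0$ consist of the selected edges for which no other block within distance $2$ made a selection. A block makes a selection with probability less than $1/8$, so each edge of $F$ lies in $W_0$ with probability at least $1/(32\ell)$.

We claim that each fixed $E\subseteq F$ satisfies
\begin{equation}\label{conc}
\frac{|E|}{576\ell}-t\leq|W_0\cap E|\leq\frac{|E|}{8\ell}+t
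\end{equation}
with probability at least $1-2e^{-t}$. A sum $\xi$ of independent indicators with $\mathbb E\xi=\mu$ has $\mathbb Ee^{\xi}\leq e^{2\mu}$ and $\mathbb Ee^{-\xi}\leq e^{-\mu/2}$. So each of the inequalities $\mu/2-t\leq\xi\leq2\mu+t$ fails with probability at most $e^{-t}$. For the upper bound in \eqref{conc}, apply this to the number of selected edges in $E$. For the lower bound, color the blocks with $9$ colors so that blocks within distance $4$ get different colors, and take a color containing at least $|E|/9$ edges of $E$. The blocks of this color contribute to $W_0\cap E$ independently, with total mean at least $|E|/(288\ell)$. This proves the claim.

For a container $U$, let $I_U$ be the set of edges of $F$ with both ports in $U$, and let $E_U$ be the set with neither port in $U$. Then $|I_U|\leq|E_U|$. Indeed, either $U$ lies on one side and $I_U=\emptyset$, or $|F|+|I_U|-|E_U|\leq|U|\leq n-s\leq|F|$. By a union bound, we can fix $W_0$ so that \eqref{conc} holds for all the sets $I_U$ and $E_U$, for the set of edges at light vertices, and for the set of edges on short cycles. At most $r$ edges of $W_0$ meet a light vertex. Delete them to obtain $W$. Then at least $q/576-t-r\geq q/1000$ short cycles have an edge in $W$, and every container $U$ satisfies
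\begin{equation}\label{compare}
|W\cap I_U|\leq72|W\cap E_U|+72r+73t.
\end{equation}

Form a network on the ports of the edges of $W$. Join a source to each exit, and each entrance to a sink, with capacity $72$. Direct the edges of $B$ between these ports from exits to entrances, with capacity $71$ on $W$ and infinite capacity elsewhere. Given a finite cut, let $X$ consist of the exits on the source side and the entrances on the sink side. All edges of $B[X]$ lie in $W$, so $\Delta(X)\leq1$. Suppose that $i$ edges of $W$ have both ports in $X$ and $j$ have neither. The capacity of the cut is
\[
72(2|W|-|X|)+71i=72|W|+72j-i.
\]
Some container $U$ includes all but at most $f$ ports of $X$. Hence $i\leq|W\cap I_U|+f$ and $j\geq|W\cap E_U|-f$. By \eqref{compare}, the capacity is at least $72|W|-m$.

An integral maximum flow therefore gives a bipartite multigraph with maximum degree at most $72$ and at least $72|W|-m$ edges, in which each edge of $W$ has multiplicity at most $71$. By K\H{o}nig's edge-coloring theorem, it splits into $72$ matchings. None has more than $|W|$ edges, so each has at least $|W|-m$. Every edge of $W$ is missing from at least one of them. So one of them, say $M$, omits the edge of $W$ on at least $q/72000$ short cycles. Set $F'=(F\setminus W)\cup M$. These short cycles are destroyed, and all newly loose ports are heavy.

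It remains to show that no new cycle is short. A new cycle consists of edges of $M$ and of segments of $F$ lying between consecutive edges of $W$. A segment between two different edges of $W$ contains two whole blocks, and so has at least $2\ell$ vertices. Any other segment is a cycle of $F$ with one edge removed. It has at least $\ell$ vertices, and it cannot form a new cycle by itself. So every new cycle has at least $2\ell$ vertices.
\end{proof}

The last few short cycles are opened one at a time.

\begin{lemma}\label{open}
Let $\Gamma$ be a short cycle of a matching $F$, with at least $\ell$ vertices. Then there is a matching $F'$ with $|F'|\geq|F|-2$ such that all newly loose ports are anchored or heavy, and every cycle of $F'$ is a cycle of $F$ other than $\Gamma$.
\end{lemma}

\begin{proof}
Let $A$ consist of the vertices of $\Gamma$, the light vertices, and the neighbors in $F$ of the light vertices. Then $|A|\leq2\ell+3072a^2\ell<\Lambda\ell/2$. Call a port \tbf{trapped} if it is not anchored and at least half of its neighbors are ports of vertices in $A$. The unanchored ports on each side form an expanding set, so each side has fewer than $\ell/2$ trapped ports. Hence $\Gamma$ has an edge $uv$ such that neither $u^+$ nor $v^-$ is trapped. Delete $uv$.

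If $u^+$ is not anchored, then $u$ has more than $s/2$ outneighbors outside $A$. Choose one, $x$, with $x^-\notin Z$. Delete the edges of $F$ entering and leaving $x$, and add $ux$. If $v^-$ is not anchored, choose an inneighbor $y\notin A$ of $v$ with $y^+\notin Z$, different from $x$ if $x$ was chosen. Delete any edge leaving $y$, and add $yv$.

All new edges lie on the component containing $\Gamma-uv$, which is a path ending at $u$ or at $x$. A newly loose port is either anchored or belongs to $x$, $y$, or one of their neighbors in $F$. None of these vertices is light.
\end{proof}

Finally, we move the loose ports into hubs.

\begin{lemma}\label{push}
Let $F$ be a matching whose loose ports are all anchored or heavy. Then there is a matching $F'$ with $|F'|\geq|F|$ such that all its loose ports are anchored and every short cycle of $F'$ is a cycle of $F$.
\end{lemma}

\begin{proof}
It suffices to eliminate one unanchored loose port $x$. By symmetry, assume that $x$ is an exit, and declare it \tbf{active}. In a \tbf{move}, we match the active exit $u^+$ to a neighbor $v^-\notin Z$. If $v^-$ was already matched to some $w^+$, we delete that edge and $w^+$ becomes active. We forbid moves which create a short cycle. A cycle is created only when $v$ lies on the path ending at $u$, so at most $2\ell$ moves are forbidden at any time. We are done if some sequence of moves covers a loose entrance or makes an anchored exit active. Suppose that none does.

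Let $S_j$ be the set of exits which can be active after at most $j$ moves, so that $S_0=\{x\}$ and no port of $S_j$ is anchored. Let $j\leq\log n$, and for each $y\in S_j$ fix a sequence of at most $j$ moves making $y$ active. Call a neighbor of $y$ \tbf{usable} if it was not chosen in that sequence and it gives a permitted next move. At most $|Z|+j+2\ell\leq s/4+2\ell$ neighbors of $y$ are not usable. So at least half are usable if $d(y)\geq8\ell$.

A usable entrance still has the same partner as in $F$, and this partner lies in $S_{j+1}$. Thus $|S_{j+1}|$ is at least the number of entrances usable for some $y\in S_j$. Since $x$ is heavy, $|S_1|\geq64a\ell$. So for $j\geq1$, Fact \ref{low} shows that at least half of the exits in $S_j$ have degree at least $8\ell$. They lie in an expanding set, so $|S_{j+1}|\geq\Lambda|S_j|/2\geq2|S_j|$. This gives $|S_{\floor{\log n}+1}|>n$, a contradiction.
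\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
By \eqref{exp}, an independent set of $B$ meeting both sides has size at most $n-s\leq n-|Z|/2$. So $B-Z$ has a perfect matching $F$ by Hall's theorem.

We modify $F$ in stages $\ell=1,2,4,\dots$. At the start of stage $\ell$, every cycle has at least $\ell$ vertices and every loose port is anchored. Apply Lemma \ref{sample} until fewer than $m$ short cycles remain, which takes $O(\log n)$ applications. Remove the remaining short cycles by Lemma \ref{open}, and then apply Lemma \ref{push}. This establishes the conditions for stage $2\ell$, and $|F|$ has decreased by $O(\log^3n)$.

After at most $\log n+1$ stages there are no cycles. The total decrease is $O(\log^4n)$, with a bound independent of $Z$. In particular, the hypothesis $|F|\geq n-s$ of Lemma \ref{sample} holds throughout.
\end{proof}

\subsection{The absorber and the proof of Theorem \ref{star}}

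\begin{proposition}\label{absorb}
Let $p$ be as in Proposition \ref{cover}. There is a balanced set $Z$ of $O(p\log^5n)$ ports such that, for every balanced set $Z'$ of at most $2p$ anchored ports outside $Z$, the set $Z\cup Z'$ can be partitioned into a connected family of junctions.
\end{proposition}

\begin{proof}
\tbf{Step 1} (a subgraph of small diameter). Keep one of the two ports of each vertex, uniformly and independently, and let $B_0$ be the subgraph of $B$ induced by the kept ports. Of any $h$ ports on one side, at least $h/3$ are kept with probability at least $1-e^{-h/18}$. By a union bound, we may assume that at least a third of each of the following sets is kept:
\begin{itemize}
\item $N(x)$, for each port $x$;
\item $N(x)\cap Y_H$, for each hub $H$ and each $x\in H$;
\item for each two containers of size at most $n-s$, a fixed set of $s$ ports on one side which lie outside both.
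\end{itemize}

Let $X$ be a set of at most $s/6$ ports. Then each port $x$ has at least $d(x)/6$ neighbors in $B_0-X$. We claim that $B_0-X$ is connected and has diameter $O(\log^2n)$.

Suppose it splits into nonempty sets $A_1,A_2$ with no edges between them. Both sets meet both sides. The exits of $A_1$ and the entrances of $A_2$ form an independent set, as do the exits of $A_2$ and the entrances of $A_1$. By Lemma \ref{containers}, each of these two independent sets lies in a container of size at most $n-s$. But at least $s/3>|X|$ kept ports lie outside both containers, a contradiction.

Now fix a port of $B_0-X$ and consider the balls around it in this graph. For some $j\leq\log n$, the ball of radius $j+1$ is at most twice as large as the ball $D$ of radius $j$. Every $x\in D$ then has $d(x)\leq12|D|$, so $\sum_{x\in D}1/d(x)\geq1/12$. By Fact \ref{low}, there are at most $192a\log n$ disjoint balls of radius $\floor{\log n}$. Placing such balls along a shortest path proves the claim.

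\tbf{Step 2} (pipes). For each hub $H$ of exits and each hub $H'$ of entrances, we choose $\ceiling{10^4p/\eta^2}$ paths in $B_0$, called \tbf{pipes}. All pipes are disjoint and are chosen one at a time. To choose one, pick its ends uniformly and independently from the unused kept ports of $Y_H$ and of $Y_{H'}$. Join them by a path of length $O(\log^2n)$ avoiding the earlier pipes, using Step 1. The pipes use $O(p\log^4n)\leq\eta s/12$ ports in total.

A pipe \tbf{serves} $(x,x')\in H\times H'$ if its entrance end is adjacent to $x$ and its exit end is adjacent to $x'$. By \ref{h2} and Step 1, each pipe chosen for $H,H'$ serves $(x,x')$ with probability at least $(\eta/6)^2$, whatever the earlier choices were. The number which serve $(x,x')$ thus dominates a binomial variable with mean at least $200p$. It is less than $p$ with probability at most $e^{-25p}<n^{-2}$. So we can fix the pipes so that every pair consisting of an anchored exit and an anchored entrance is served by at least $p$ of them.

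\tbf{Step 3} (threads and bridges). We first note the following property of $G$.
\begin{enumerate}
\item[$(*)$] If $X\subseteq V$, $|X|\leq s/2$, and $v\notin X$, then $G-X$ has a path with at most $\log n$ edges from $v$ to a vertex with an anchored exit. It also has such a path to $v$ from a vertex with an anchored entrance.
\end{enumerate}
Indeed, let $S_j$ be the set of vertices reachable from $v$ in at most $j$ steps in $G-X$. Then $S_{j+1}$ contains at least half of the outneighbors of each vertex in $S_j$. If no vertex of $S_j$ has an anchored exit, it follows that $|S_{j+1}|\geq\Lambda|S_j|$. This cannot hold for all $j\leq\log n$. The second statement is symmetric.

Call a vertex \tbf{used} if it has a port in a pipe or lies on one of the paths chosen below. There will be $O(p\log^5n)$ used vertices. Since the pipes lie in $B_0$, no vertex has both ports in pipes. For each $v$ with $v^-$ in a pipe, use $(*)$ to choose a path from $v$ to a vertex with an anchored exit, avoiding all other used vertices. Call this path a \tbf{thread}, and call that exit a \tbf{terminal}. Symmetrically, for each $v$ with $v^+$ in a pipe, choose a thread ending at $v$, whose terminal is the anchored entrance of its first vertex.

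A \tbf{bridge} is a path on previously unused vertices, with at most $2\log n+1$ edges and possibly none, whose first vertex has an anchored entrance and whose last vertex has an anchored exit. These two ports are its terminals, and we regard it as an edge between their hubs. Add disjoint bridges for as long as they form a forest on the set of hubs.

We claim that the final forest is a spanning tree. Let $X$ be the final set of used vertices. For $v\notin X$, take shortest paths as in $(*)$. Let $H^+(v)$ and $H^-(v)$ be the hubs of the anchored exit and the anchored entrance which they reach. If $u=v$, or if $uv$ is an edge of $G-X$, then these paths give a walk containing a bridge between $H^-(u)$ and $H^+(v)$. By maximality, these two hubs lie in the same tree. Since $|X|<s$, star expansion shows that the underlying graph of $G-X$ is connected. So all the hubs $H^\pm(v)$ lie in one tree. Every hub has this form, because it has more than $\eta s>|X|$ ports. This proves the claim. In particular, every hub contains a terminal.

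\tbf{Step 4} (absorbing). Apply \ref{h3} to each hub $H$ in turn, with $Q$ the set of its terminals. We obtain disjoint junctions $J_H$ such that the only ports of used vertices in $J_H$ are the terminals in $H$. Let $Z$ consist of these junctions and all ports of used vertices. Then $Z$ is partitioned into the junctions $J_H$, the edges of the threads and bridges, and the pipes. So $Z$ is balanced and $|Z|=O(p\log^5n)$.

Given $Z'$, pair its exits with its entrances, and greedily assign to each pair a different pipe serving it. Extend that pipe at both ends by the two ports of the pair. Every pipe, extended or not, is a path of $B$ of even order and so has a perfect matching. The edges of these matchings, the edges of the threads and bridges, and the sets $J_H$ partition $Z\cup Z'$ into junctions. The bridges connect all the $J_H$, and each thread is connected to some $J_H$ through its terminal. Each matching edge contains a port of an original pipe, so it is connected to some $J_H$ through a thread. Hence the family is connected.
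\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
Let $Z$ be given by Proposition \ref{absorb}. Then $|Z|=O(\log^9n)\leq s/8$. Let $F$ be the matching given by Proposition \ref{cover}, and let $Z'$ be its set of loose ports. Partition $Z\cup Z'$ into a connected family of junctions, and add the edges of $F$ to the family. Every component of $F$ is a path whose last vertex has its exit in $Z\cup Z'$, so the family remains connected. By Lemma \ref{euler}, $G$ has a Hamiltonian cycle.
\end{proof}

\section{Degree sequences and star expansion}\label{sec:degrees}

In both proofs, either $G$ is a star expander, or it has a special structure and we apply Theorem \ref{star} to auxiliary digraphs of about half the order.

\subsection{Proof of Theorem \ref{partite}}

Let $s=\ceiling{16^{C_0}\log^9n}$ and $L=4s$. Choose $C$ so that $C\log^9n\geq2L$. Then $\beta(\varphi)\leq n-L$, and $n\geq2L$ because $\beta(\varphi)\geq0$. Let $G$ meet $\varphi$, and let $V_1$ be a largest part.

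If $K$ has an edge between $S$ and $T$ and $G$ does not, then $(S,T)$ is removable. Applying this to $(\{v\},V\setminus N(v))$ and to $(V_j\setminus N(v),V_j\cup\{v\})$ gives
\begin{equation}\label{degs}
d(v)\geq L\ \text{ for all }v,\qquad d(v,V_j)\geq2|V_j|-n+L\ \text{ for all }v\notin V_j.
\end{equation}
If $K$ has no edge between the two sets in question, then the bound follows instead from the fact that every part misses at least $n/2\geq L$ vertices.

\tbf{Case 1} ($|V_1|\leq(n-s)/2$). We show that $G$ is a $(16,s)$-star expander, so that Theorem \ref{star} applies. Let $S,T$ be nonempty, and let $\Delta=\Delta(S,T)$.

Every $U\subseteq V$ has a subset $U^\circ$ of size at most $4\Delta$ which, for each $i$, contains either $2\Delta$ vertices outside $V_i$ or all of $U\setminus V_i$. To find it, take the vertices of a largest matching in $K[U]$ with at most $2\Delta$ edges. If this matching has only $m<2\Delta$ edges, then the rest of $U$ lies in one part. In that case add $2\Delta-m$ of the remaining vertices, or all of them if there are fewer.

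Let $R=S^\circ\cup T^\circ$, $S'=S\setminus R$, and $T'=T\setminus R$, so that $|R|\leq8\Delta$. We claim that $K-(S',T')$ meets $\varphi$. Let $v\in V_i\cap(S'\cup T')$. Let $D$ be $T$, $S$, or $S\cup T$ according as $v$ lies in $S'$ only, $T'$ only, or both. In $G$, the vertex $v$ has at most $\min\{2\Delta,|D\setminus V_i|\}$ neighbors in $D$. In $K-(S',T')$ it has at least this many neighbors in $D\cap R$, and it keeps all its neighbors outside $D$. This proves the claim.

If $K$ has an edge between $S'$ and $T'$, then $(S',T')$ is removable and $|S|+|T|\leq n-L+16\Delta$. If $S'=\emptyset$, then $|S|\leq8\Delta$, while $|T|\leq n-L+\Delta$ by \eqref{degs}. The case $T'=\emptyset$ is symmetric. Otherwise $S'\cup T'$ lies in one part, and $|S|+|T|\leq2|V_1|+16\Delta$. In every case $|S|+|T|\leq n-s+16\Delta$.

\tbf{Case 2} ($|V_1|>(n-s)/2$). Let $U=V\setminus V_1$ and $t=|U|-|V_1|$, so that $0\leq t<s$.

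First, $G[U]$ has a matching $x_1y_1,\dots,x_ty_t$. If not, then deleting a maximal matching leaves an independent set $I\subseteq U$ with $2|I|>n-3t>n-L$. The pair $(I,I)$ is therefore not removable, so $I\subseteq V_j$ for some $j\neq1$. Since $|V_j|\leq|V_1|$, there are at least $t$ vertices in $U\setminus V_j$. By \eqref{degs}, each has at least $L-3t\geq t$ neighbors in $V_j$. So the matching can be chosen greedily after all.

Next, for nonempty $S\subseteq V_1$ and $T\subseteq U$ with $\Delta=\Delta(S,T)$, we have
\begin{equation}\label{bip}
|S|+|T|\leq|U|-L+2\Delta\leq|V_1|-3s+2\Delta.
\end{equation}
Indeed, \eqref{degs} gives $|S|,|T|\leq|U|-L+\Delta$, which suffices if either set has size at most $\Delta$. Otherwise delete $\Delta$ vertices from each set to obtain $S'$ and $T'$. Then $(S',T'\cup V_1)$ is removable, and \eqref{bip} follows.

By \eqref{bip} and Hall's theorem, there is a perfect matching between $V_1$ and $U\setminus\{y_1,\dots,y_t\}$. Together with the edges $x_iy_i$, it partitions $V$ into paths, each running from a vertex $u\in V_1$ to a vertex $z(u)\in U$. Define a digraph on $V_1$ with an edge $uw$ whenever $u\neq w$ and $z(u)w\in E(G)$. Omitting the loops lowers degrees by at most $1$, so by \eqref{bip} this digraph is a $(2,3s-2)$-star expander. It has a Hamiltonian cycle by Theorem \ref{star}, and this cycle joins the paths into a Hamiltonian cycle of $G$.\qed

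\subsection{Proof of Theorem \ref{directed}}

Let $s=\ceiling{3^{C_0}\log^9n}$. Here $O(\cdot)$ hides absolute constants, and we choose $C$ so that $L/s$ is large compared with all of them. We use ports, junctions, and Lemma \ref{euler}, none of which require star expansion. The hypothesis with $i=1$ shows that all indegrees and outdegrees are at least $L$. We need two further consequences of the hypothesis. Let $S,T$ be nonempty, and let $\Delta=\Delta(S,T)$.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} Either $|S|+|T|\leq n-L+2\Delta+1$, or $|S|,|T|\leq n/2+\Delta$.
\item\label{B} If $|S|,|T|\geq n/2-L/10$ and $\Delta\leq L/10$, then at least $L/3$ exits of $S$ and at least $L/3$ entrances of $T$ are \tbf{full}, meaning that they have degree at least $n/2$.
\end{enumerate}
Both use the inequalities $d^+_{|S|}\leq n-|T|+\Delta$ and $d^-_{|T|}\leq n-|S|+\Delta$. Suppose that \ref{A} fails, and assume by symmetry that $|S|\leq|T|$. Then
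\[
L\leq n-|T|+\Delta<\min\{|S|-\Delta-1+L,\ n/2\}.
\]
So $i=\min\{|S|-\Delta-1,\ceiling{n/2}-1\}$ is positive and $d_i^+\leq n-|T|+\Delta<\min\{i+L,n/2\}$. This also gives $n-i-L<|T|$, so $d^-_{n-i-L}\leq n-|S|+\Delta<n-i$, a contradiction. For \ref{B}, take $i=\floor{(n-L)/2}$. Then $n-i-L\leq|T|$ and $d^-_{|T|}\leq n/2+L/5<n-i$. Hence $d_i^+\geq n/2$, and at least $|S|-i\geq L/3$ exits of $S$ are full. The argument for $T$ is symmetric.

By Theorem \ref{star}, we may assume that some nonempty $S,T$ have $|S|+|T|>n-s+3\Delta$. By \ref{A}, we have $\Delta<s$, and both $|S|$ and $|T|$ are within $s$ of $n/2$. Regard $S$ as a set of exits and $T$ as a set of entrances. Let $P_1$ consist of $S$ and the entrances outside $T$, and let $P_2$ consist of the other ports.

A full exit in $S$ is adjacent to all but at most $2s$ entrances of $P_1$. So by \ref{B}, all but at most $4s$ entrances of $P_1$ have at least $L/6$ neighbors in $S$. Similarly, all but at most $4s$ exits of $P_2$ have at least $L/6$ neighbors in $T$. Move each exceptional port to the other set. Now every port has at least $L/7$ neighbors in its own set, and each $P_j$ has $n/2+O(s)$ ports on each side.

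We claim that every balanced set $J$ obtained from $P_1$ or $P_2$ by deleting $O(s)$ ports is a junction. By symmetry, let $J\subseteq P_1$, and write $|J|=2n'$. Let $S_0$ and $T_0$ be nonempty sets of exits and entrances of $J$, and let $\Delta_0=\Delta(S_0,T_0)$. We show that
\[
|S_0|+|T_0|\leq n'-L/30+2\Delta_0.
\]
Each of the two sets has size at most $n'-L/7+\Delta_0+O(s)$, which suffices if the other has size at most $L/10+\Delta_0$. Otherwise apply \ref{A} to $S_0\cap S$ and $T_0\cup T$. For this pair, $\Delta$ is at most $\Delta_0+s$, and $|T_0\cup T|=|T_0|+|T|>n/2+\Delta_0+s$. So the first alternative holds, giving $|S_0|+|T_0|\leq n'-L+2\Delta_0+O(s)$. Now, given a pairing of $J$, contract each pair to a vertex and discard loops. The result is a $(2,L/30-2)$-star expander, and Theorem \ref{star} proves the claim.

From now on we use only the claim, \ref{B}, and the sizes of the two sets. So we may exchange their names and assume that $P_1$ has $t\geq0$ more exits than entrances. Note that $t=O(s)$. Call an edge \tbf{forward} if its exit is in $P_1$ and its entrance is in $P_2$, and \tbf{backward} in the opposite case. Call a vertex \tbf{mixed} if its ports lie in different sets.

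There are $t$ forward edges which form disjoint paths, and there are $t+2$ such edges if at most $2t$ vertices are mixed. This is clear if there are $t+2$ vertex-disjoint forward edges. Otherwise some set $X$ of at most $2t+2$ vertices meets every forward edge. By \ref{B}, the vertices outside $X$ supply at least $L/3$ full exits in $P_1$ and at least $L/3$ full entrances in $P_2$. Let $P_1$ have $n_1$ entrances and $P_2$ have $n_2$ exits, so that $n_1+n_2=n-t$. Each of these full exits sends at least $n/2-n_1$ forward edges to $X$, and each of these full entrances receives at least $n/2-n_2$ from $X$. The two bounds sum to $t$, and each improves by $1$ at a vertex which is not mixed. So we can choose the required edges greedily, with distinct ports in $X$ and a new vertex outside $X$ for each edge. They form paths with at most two edges.

\tbf{Case 1} (some vertex is mixed). We can choose $t$ forward edges which form disjoint paths and avoid some mixed vertex. This is automatic if more than $2t$ vertices are mixed, and otherwise we discard two of the $t+2$ edges. Removing the ports of these edges from $P_1$ and $P_2$ leaves two balanced sets, which are junctions by the claim. The mixed vertex connects them, and each of the paths is connected to one of them. So Lemma \ref{euler} gives a Hamiltonian cycle.

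\tbf{Case 2} (no vertex is mixed). Now $t=0$, and $P_1,P_2$ correspond to a partition of the vertices into two classes. By the above, there are two vertex-disjoint forward edges and, by symmetry, two vertex-disjoint backward edges. Suppose that every forward edge shares a vertex with every backward edge. Then all edges between the classes lie inside a set of four vertices. By \ref{B}, a class of size at most $n/2$ contains a vertex outside this set with outdegree at least $n/2$, which is impossible. So some forward edge and some backward edge are vertex-disjoint. Removing their ports from $P_1$ and $P_2$ leaves two junctions, which these edges connect. Again Lemma \ref{euler} gives a Hamiltonian cycle.\qed

\end{document}
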